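\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Mari\~no--Vafa formula and a topological vertex for spin Hurwitz theory}
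\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N10, 14H10, 14N35, 05E05}

\begin{document}

\begin{abstract}
The spin ELSV formula of Giacchetto, Kramer and Lewa\'nski writes single spin Hurwitz numbers with completed cycles as integrals of the Chiodo class, weighted by the parity of a theta characteristic. We show that it belongs to a one-parameter family of formulae of Mari\~no--Vafa type, with three Chiodo classes in the integrand, and that this family is maximal. We then add a second partition, for completed cycles of every length. As a consequence, a single integral of the original class computes the spin Hurwitz number with any collection of completed cycles. For square roots of the canonical bundle we prove a formula with three partitions, which is a spin counterpart of the topological vertex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

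The ELSV formula \cite{ELSV} is the first in a chain of identities between representation theory and integrals over $\M_{g,n}$. The Mari\~no--Vafa formula \cite{MV,LLZ03,OP} deforms it by a free parameter and replaces one Hodge class by three. A formula of Liu, Liu and Zhou \cite{LLZ07} allows a second partition, and the topological vertex \cite{AKMV,LLLZ,NT} a third.

\smallskip

Spin Hurwitz numbers \cite{EOP} count covers with odd ramification, each with the sign of the theta characteristic that it induces on its source. Giacchetto, Kramer and Lewa\'nski \cite{GKL} found the first link of the chain for these numbers. In this paper we construct the other three. We begin with the two sides of their formula.

\smallskip

Fix an even $R>0$ and an odd $q>0$. Let $b_1,\dots,b_n$ be odd integers, always replaced by their remainders in $\{1,3,\dots,R-1\}$. Consider the compactified moduli space \cite{Chi} of roots
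\begin{equation}\label{eq:root}
	\mc L^{R}\cong\omega_{\log}^{q}\Bigl(-\sum_i b_ix_i\Bigr),
	\qquad
	\deg\mc L=\frac{q(2g-2+n)-\sum_i b_i}{R},
\end{equation}
with universal curve $\pi$ and forgetful map $\pr$ to $\M_{g,n}$. The bundle $\mc L^{R/2}\otimes\omega_{\log}^{(1-q)/2}(\sum_i\frac{b_i-1}{2}x_i)$ is a theta characteristic. Its parity gives a locally constant sign $(-1)^\vartheta$, which is Witten's $2$-spin class. We put
\[
	c^{[u]}(L)=\sum_j u^jc_j(-R^\bullet\pi_*L),
	\qquad
	\Lambda(u)=\sum_j u^j\lambda_j,
	\qquad
	C^\vartheta(b)=\pr_*\bigl((-1)^\vartheta c^{[1]}(\mc L)\bigr).
\]

On the Hurwitz side, take an even power series $U(y)=\sum_k t_ky^k$, called the weight. Let $P_\lambda$ and $Q_\lambda$ be Schur's $P$- and $Q$-functions, indexed by strict partitions. For tuples $\mu$ of positive odd integers, define $h^U_{g;\mu}$ by
\begin{equation}\label{eq:Hurwitz}
\begin{gathered}
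	\exp\Bigl(\sum_{g,n,\mu}\frac{2^{g-1+n}\hbar^{2g-2+n}}{n!}\,h^U_{g;\mu}\,p_{\mu_1}\cdots p_{\mu_n}\Bigr)=\sum_\lambda V_\lambda P_\lambda(p),
	\\
	V_\lambda=Q_\lambda\bigl(p_k=\tfrac{\delta_{k,q}}{2\hbar}\bigr)\prod_i e^{T(\lambda_i)},
	\qquad
	T(n)=\frac1\hbar\int_0^{n\hbar}U(y)\,dy .
\end{gathered}
\end{equation}
By Gunningham's character formula, in the form given in \cite[\S4, \S6]{GKL}, this is the signed count of connected covers of $\P^1$ with a labelled profile $\mu$, a profile $(q,\dots,q)$, and any number of spin completed cycles $\bar c_{k+1}$, each weighted by $t_k$. We also allow the $t_k$ to be power series in $\hbar^2$. Write $[\mu_i]=\lfloor\mu_i/R\rfloor$.

\begin{theorem}[{\cite[\S9.2]{GKL}, \cite{AS}}]\label{thm:GKL}
For $q=1$, $R=r$ and $U=y^r$,
\[
	h^U_{g;\mu}=r^{2g-2+n+\frac{2g-2+n+|\mu|}{r}}\prod_{i=1}^n\frac{(\mu_i/r)^{[\mu_i]}}{[\mu_i]!}
	\int_{\M_{g,n}}\frac{C^\vartheta(-\mu)}{\prod_i(1-\frac{\mu_i}{r}\psi_i)} .
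\]
\end{theorem}

\subsubsection*{Results concerning the Mari\~no--Vafa formula}

Let $r$ be even, $R=rq$, and let $f$ be a parameter. With $\gamma=f/(R+f)$ and $\mc S(u)=\sinh(u/2)/(u/2)$, we deform the weight and the class to
\begin{equation}\label{eq:deform}
	U_f=-\frac{1}{f\,\mc S(f\hbar\partial_y)}\log(1-fy^r),
	\qquad
	\Omega^f(b)=\Lambda(-f)\,\pr_*\biggl((-1)^\vartheta\frac{c^{[R]}(\mc L)}{c^{[R\gamma]}(\mc L\otimes\omega_{\log})}\biggr).
\end{equation}
At $f=0$ we recover $U_0=y^r$. At $f=\pm1$ the weight is a product over boxes, since $e^{T(n)}=\prod_{j=1}^n(1\mp\hbar^r(j-\frac12)^r)^{\mp1}$. For tuples $\mu,\nu$ of positive odd integers of lengths $n,m$, put $N=n+m$ and
\begin{equation}\label{eq:bracket}
\begin{gathered}
	\dr{\mu\,|\,\nu}_g=\frac{(R+f)^{g-1+N+\deg\mc L}}{q^{2g-2+N}R^{2g-2}}\prod_iA_{\mu_i}\prod_jA'_{\nu_j}
	\int_{\M_{g,N}}\frac{\Omega^f(-\mu,\nu)}{\prod_i(1-\mu_i\psi_i)\prod_j(1+\gamma\nu_j\psi_{n+j})},
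	\\
	A_k=\frac{(k+f)(k+2f)\cdots(k+[k]f)}{[k]!},
	\qquad
	A'_k=\frac{f^{-[k]}}{R+f}\binom{[k]-\frac{k}{R+f}}{[k]} .
\end{gathered}
\end{equation}
This is zero unless $\deg\mc L\in\Z$. In the unstable cases, the integral of $\Omega^f/\prod_i(1-u_i\psi_i)$ means $1/(Ru_1(u_1-q\gamma))$ on $\M_{0,1}$ and $1/(R(u_1+u_2))$ on $\M_{0,2}$. The theorems below are identities between series whose coefficients are rational functions of the parameters.

\begin{theorem}[Spin Mari\~no--Vafa formula]\label{thm:MV}
For all even $r$, all odd $q$ and all $g,\mu$, we have $h^{U_f}_{g;\mu}=\dr{\mu\,|\,\emptyset}_g$.
\end{theorem}

Theorem~\ref{thm:GKL} is the case $f=0$, $q=1$. The case $f=0$, $q>1$ is the orbifold formula anticipated at the end of \cite[\S9.2]{GKL}. The family is maximal: if a weight $U$ admits a formula of this shape, even just for $(g,n)=(0,2)$, then it agrees with some $U_f$ at $\hbar=0$, up to a rescaling of $y$ (Proposition~\ref{prop:maximal}).

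\subsubsection*{Results concerning two partitions}

The integrals with $\nu\neq\emptyset$ are governed by Ivanov's factorial $Q$-functions \cite{Iva}. For a series $H(v)=1+O(v^{-1})$ with $H(v)H(-v)=1$, we define them by
\begin{equation}\label{eq:factorial}
	Q_\lambda[H\,|\,h]=[v_1^0\cdots v_{\ell(\lambda)}^0]\ \prod_{i<j}\frac{1-v_i/v_j}{1+v_i/v_j}\ \prod_i H(v_i)\,v_i(v_i-h)\cdots(v_i-(\lambda_i-1)h).
\end{equation}
For $h=0$ and $H=\exp(2\sum_k p_kv^{-k}/k)$ this is $Q_\lambda(p)$. With $\partial=\hbar\partial_v$, define an odd series in $v^{-1}$ by
\begin{equation}\label{eq:Phi}
	\log\Phi(v)=\frac12\Bigl(\coth\frac\partial2-\coth\frac{\gamma\partial}2+\frac{r}{\sinh(f\partial/2)}\Bigr)\log v
	+\frac{1}{2\sinh(f\partial/2)}\log\Bigl(1-\frac1{fv^r}\Bigr).
\end{equation}
For $R=r$ the first operator has no pole at $\partial=0$. In the second, $\partial_v^{-1}$ is the primitive that vanishes at infinity.

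\begin{theorem}[Two-partition formula]\label{thm:two}
For all even $r$ and $q=1$,
\begin{multline*}
	\exp\Bigl(\sum_{g,\;n+m\ge1}\ \sum_{\mu,\nu}\frac{2^{g-1+n+m}\hbar^{2g-2+n+m}}{n!\,m!}\dr{\mu\,|\,\nu}_g\,p_\mu p'_\nu\Bigr)
	\\
	=\sum_{\lambda,\lambda'}P_\lambda(p)P_{\lambda'}(p')\;V_\lambda\;
	Q_{\lambda'}\Bigl[\Phi(v)\prod_i\frac{v+\hbar\lambda_i}{v-\hbar\lambda_i}\Bigm|\gamma\hbar\Bigr],
\end{multline*}
where $V_\lambda$ is taken for the weight $U_f$.
\end{theorem}

The second partition inserts further branch points. For $q=1$, let $h_{g;\mu}(\bar c_{\nu_1},\dots,\bar c_{\nu_m})$ be the derivative $\partial_{t_{\nu_1-1}}\cdots\partial_{t_{\nu_m-1}}h^U_{g;\mu}$ at $U=0$. This is the connected spin Hurwitz number with profile $\mu$ and the given completed cycles.

\begin{corollary}\label{cor:all}
Let $n,m\geq1$, $2g-2+n+m>0$ and $\sum_j(\nu_j-1)=2g-2+n+|\mu|$. For $q=1$ and every even $R>|\nu|+1$,
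\[
	h_{g;\mu}(\bar c_{\nu_1},\dots,\bar c_{\nu_m})=R^{2g-2+n+m}\int_{\M_{g,n+m}}\frac{C^\vartheta(-\mu,\nu)}{\prod_{i=1}^n(1-\frac{\mu_i}{R}\psi_i)} .
\]
\end{corollary}

Products of completed cycles span the algebra of central characters \cite[\S3.2]{GKL}. These integrals therefore determine all spin Hurwitz numbers of the sphere.

\subsubsection*{Results concerning the topological vertex}

For $R=2$ there is a second, more symmetric deformation. Let $s_1+s_2+s_3=0$, and put
\begin{gather}
	\boldsymbol\Lambda=\Lambda\bigl(-\tfrac1{2s_1}\bigr)\Lambda\bigl(\tfrac1{s_1}\bigr)\Lambda\bigl(-\tfrac1{2s_2}\bigr)\Lambda\bigl(\tfrac1{s_2}\bigr)\Lambda\bigl(-\tfrac1{s_3}\bigr),\notag
	\\
	\mathbf t(\psi)=\sum_{i=1,2}\ \sum_{k\text{ odd}}\frac{2s_3}{s_i}\binom{\frac{k-1}2+\frac{ks_3}{2s_i}}{\frac{k-1}2}\frac{p^{(i)}_k}{1-\frac{k\psi}{2s_i}}
	-\sum_{k\ge1}2^{2k+1}\binom{k-\frac12+\frac{ks_1}{s_3}}{k}\frac{p^{(3)}_k}{1-\frac{k\psi}{s_3}},\label{eq:t}
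	\\
	\mc V=\exp\Bigl(\sum_{g\ge0,\,n\ge1}\frac{(4s_3)^{g-1}\hbar^{2g-2+n}}{n!}\int_{\M_{g,n}}\boldsymbol\Lambda\prod_{i=1}^n\mathbf t(\psi_i)\Bigr).\notag
\end{gather}
Here the unstable integrals have their usual values $u_1^{-2}$ and $(u_1+u_2)^{-1}$. For a strict partition $\lambda$, set
\begin{gather*}
	W_\lambda(\eps,\eps')=\prod_{i<j}\frac{\sinh((\lambda_i-\lambda_j)\eps)}{\sinh((\lambda_i+\lambda_j)\eps)}
	\ \prod_i\Bigl(\prod_{j=1}^{\lambda_i}\sinh(j\eps)\prod_{j=1}^{\lambda_i\eps/\eps'}\cosh(j\eps')\Bigr)^{-1},
	\\
	\ms e_\lambda(u)=\frac12\coth u+2\sum_i\sinh(2\lambda_iu).
\end{gather*}
The Taylor coefficients of $\prod_{j=1}^L\cosh(j\eps')$ in $\eps'$ are polynomials in $L$, which defines this product for every $L$. Finally, let $\mc F_2$ be the cut-and-join operator in the variables $p^{(3)}$. It multiplies each Schur function by the sum of the contents of its diagram.

\begin{theorem}[Spin topological vertex]\label{thm:vertex}
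With $\eps_i=\hbar/(2s_i)$ and $\eta=\hbar/s_3$,
\begin{multline*}
	\mc V=\sum_{\lambda,\lambda'}P_\lambda(p^{(1)})P_{\lambda'}(p^{(2)})\,W_\lambda(\eps_1,\eps_2)W_{\lambda'}(\eps_2,\eps_1)
	\prod_{i,j}\frac{\cosh(\lambda_i\eps_1-\lambda'_j\eps_2)}{\cosh(\lambda_i\eps_1+\lambda'_j\eps_2)}
	\\
	\times e^{-2\eta\mc F_2}\exp\sum_{k\ge1}\frac1k\Bigl(\frac12\bigl(p^{(3)}_k\bigr)^2-p^{(3)}_k\bigl(\ms e_\lambda(k\eps_1)+(-1)^k\ms e_{\lambda'}(k\eps_2)\bigr)\Bigr).
\end{multline*}
\end{theorem}

As $s_2\to\infty$, the class $\boldsymbol\Lambda$ tends to the product of two Hodge classes that appears in Theorem~\ref{thm:GKL} for $r=2$. The five weights $2s_1,-s_1,2s_2,-s_2,s_3$ add up to zero. For generic $s_2/s_1$ no two of them are opposite, so Mumford's relation does not reduce $\boldsymbol\Lambda$ to a triple Hodge class.

\subsection{Relation to earlier work}

Theorem~\ref{thm:GKL} was reduced in \cite{GKL} to a topological recursion, which Alexandrov and Shadrin \cite{AS} proved for all polynomial weights. Its case $r=2$ is the basis of the spin Gromov--Witten/Hurwitz correspondence for $\P^1$ \cite{GKLS}. An appendix of \cite{ABDKS4} revisits the recursion for hypergeometric BKP tau-functions by means of logarithmic topological recursion. The operator $1/\mc S$ in \eqref{eq:deform} comes from that theory \cite{Hoc,ABDKS2}. For $r=2$, $q=1$, $f=-1$ our weight is that of the generalised Br\'ezin--Gross--Witten tau-function, for which Yang and Zhang \cite{YZ} found an ELSV-like formula. Deformations of ELSV formulae without the parity sign are studied in \cite{BKL,ABDKS3}.

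\smallskip

Quintuple Hodge integrals with weights adding up to zero occur in the Gromov--Witten theory of Calabi--Yau fivefolds. Schuler \cite{Sch} treats the case of two opposite weights. Giacchetto, Pandharipande and Schuler \cite{GPS} conjecture formulae for legs of degree one and prove them in two special regimes. Theorem~\ref{thm:vertex} covers three legs of arbitrary degree on a plane in the space of weights.

\smallskip

We claim no novelty for the tools. Section~\ref{sec:TR} adapts the computation of \cite[\S9]{GKL}. The Pfaffian formula of Section~\ref{sec:wave} is the type B form of the KP integrability proved in \cite{ABDKS1}. We identify wave functions by Kac--Schwarz operators \cite{KS}, which were applied to spin Hurwitz numbers in \cite{JWY}. The idea of reading a vertex off from fermions at the punctures of a curve is due to \cite{ADKMV}.

\subsection{Open questions}

We obtain the second partition only for $q=1$, and the third only for $R=2$. We also do not answer the question in \cite{GKL} about twisting by Witten's $p$-spin class for $p>2$. Our method uses that the twist has degree zero.

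\subsection*{Outline of the paper}

Section~\ref{sec:TR} expresses the integrals by topological recursion, and Section~\ref{sec:wave} studies the wave functions of the recursion. Theorems~\ref{thm:MV}, \ref{thm:two} and~\ref{thm:vertex} are proved in Sections~\ref{sec:MV}, \ref{sec:two} and~\ref{sec:vertex}. The appendix lists some checks in low genus.

\subsection*{Notation}

We write $\K=\C((\hbar))$ and $\Pi(X)=\prod_{i<j}\frac{X_i-X_j}{X_i+X_j}$, expanded in $X_j/X_i$ for $i<j$. We use the following facts from \cite[III.8]{Mac}. For an even number of variables, $\Pi(X)=\Pf\bigl(\frac{X_i-X_j}{X_i+X_j}\bigr)$ (Schur's identity). Moreover, with sums over odd $k$,
\begin{equation}\label{eq:Q}
	Q_\lambda(p)=[X^\lambda]\,\Pi(X)\prod_ie^{2\sum_kp_kX_i^k/k},
	\qquad
	\sum_\lambda P_\lambda(p)Q_\lambda(p')=e^{2\sum_kp_kp'_k/k}.
\end{equation}
Hence the coefficient of $P_\lambda$ in a series $Z(p)$ is $[X^\lambda]\,\Pi(X)\,Z(p_k=\sum_iX_i^k)$. A zero part may be appended to $\lambda$ in these formulae.

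\section{Topological recursion and spin Chiodo classes}\label{sec:TR}

In this section we find spectral curves whose correlators are integrals of $\Omega^f$ and of $\boldsymbol\Lambda$.

\subsection{Topological recursion}

Our spectral curves consist of $\P^1$ with a coordinate $z$ and two multivalued functions $x,y$. We assume that $\Delta=z\,dx/dz$ is an even rational function, finite and non-zero at $0$ and $\infty$, with simple zeros. We call these zeros critical points. We also assume that $dy/dz$ is an even rational function, finite and non-zero at the critical points. Put
\[
	S=\int y\,dx,\qquad G(z_1,z_2)=\log\frac{z_1-z_2}{z_1+z_2},
\]
so that
\begin{equation}\label{eq:DG}
	(\partial_{x_1}+\partial_{x_2})G=\frac{2z_1z_2}{z_1^2-z_2^2}\Bigl(\frac1{\Delta(z_1)}-\frac1{\Delta(z_2)}\Bigr).
\end{equation}
Let $\mc C$ contain one critical point from each pair $\pm a$. Let $\omega_{g,n}$ be given by the recursion of \cite{EO}, with $\omega_{0,2}=d_1d_2G$, with residues at the points of $\mc C$ only, and with kernel
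\[
	\frac{\frac12\int_{\sigma(z)}^z\omega_{0,2}(z_1,\cdot)}{(y(z)-y(\sigma(z)))\,dx(z)},
\]
where $\sigma$ is the local involution. This is the reduced form of the equivariant recursion of \cite[\S8, \S9.1]{GKL}, and it does not depend on the choice of $\mc C$. For $2g-2+n>0$ we have $\omega_{g,n}=d_1\cdots d_nF_{g,n}$, where $F_{g,n}$ is rational and odd in each variable. Its poles lie at the critical points, so it vanishes when a variable is $0$ or $\infty$.

\smallskip

We recall the formula of \cite{Eyn,DOSS}, as it is used in \cite[\S2.3, \S9.1]{GKL}. Near $a\in\mc C$ write $x=x(a)-\zeta_a^2/2$. Put $\xi_a(z)=\partial G(z,z')/\partial\zeta_a(z')|_{z'=a}$ and $y_a=(dy/d\zeta_a)(a)$, and define formal Gaussian integrals
\[
	\ms R(u)_a^{a'}=\frac1{\sqrt{2\pi u}}\int e^{-\zeta_{a'}^2/2u}\,\xi_a\,dx,
	\qquad
	e^{-\sum_j\hat T^a_ju^j}=\frac1{y_a\sqrt{2\pi u}}\int e^{-\zeta_a^2/2u}\,dy .
\]
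Suppose that $(\partial_{x_1}+\partial_{x_2})G=\sum_{a\in\mc C}\xi_a(z_1)\xi_a(z_2)$. Then $F_{g,n}$ is a sum over stable graphs $\Gamma$ with vertices labelled by $\mc C$. Each graph contributes $1/|\Aut\Gamma|$ times the integral over $\prod_v\M_{g(v),n(v)}$ of the product of the factors
\begin{equation}\label{eq:DOSS}
	y_a^{2-2g(v)-n(v)}e^{\sum_j\hat T^a_j\kappa_j},
	\qquad
	\frac{\delta_{a,a'}-\sum_c\ms R(\psi)_c^a\,\ms R(\psi')_c^{a'}}{\psi+\psi'},
	\qquad
	\sum_c\frac{\ms R(\psi_i)_c^a}{1-\psi_i\partial_{x_i}}\,\xi_c(z_i),
\end{equation}
attached to the vertices, edges and legs respectively.

\subsection{A product of three Chiodo classes}

Let $l\in\{0,1\}$, and let $f,\beta_0,\beta_1$ and $\beta_2=\beta_0+\beta_1$ be non-zero. Consider the curve
\begin{equation}\label{eq:curve}
	x=\beta_0\log z^R+\beta_1\log(1-fz^R),\qquad dy=qz^{q-1}(1-fz^R)^{l-1}dz .
\end{equation}
With $\ms k=f\beta_2/\beta_0$ we have $\Delta=R\beta_0(1-\ms kz^R)/(1-fz^R)$. Put
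\[
	\Xi_b(z)=\frac{z^b}{1-\ms kz^R},
	\qquad
	\Omega(b)=\Lambda(-1/\beta_1)\,\pr_*\biggl((-1)^\vartheta\frac{c^{[1/\beta_0]}(\mc L)}{c^{[1/\beta_2]}(\mc L\otimes\omega_{\log}^l)}\biggr).
\]
Sums over $b$ run through $\{1,3,\dots,R-1\}$. Equation \eqref{eq:DG} becomes
\begin{equation}\label{eq:02}
	(\partial_{x_1}+\partial_{x_2})G=\frac{2\ms k\beta_1}{R\beta_0\beta_2}\sum_b\Xi_b(z_1)\,\Xi_{R-b}(z_2).
\end{equation}

\begin{proposition}\label{prop:class}
For $\chi=2g-2+n>0$,
\[
	F_{g,n}=\frac{2^{g-1+n}}{q^{\chi}}\Bigl(\frac{\beta_0\beta_2}{\beta_1}\Bigr)^{g-1}\Bigl(\frac{\beta_1}{\beta_2}\Bigr)^{(1-l)\chi}
	\sum_{b_1,\dots,b_n}\ms k^{\,n+\deg\mc L}\int_{\M_{g,n}}\Omega(b)\prod_{i=1}^n\frac1{1-\psi_i\partial_{x_i}}\,\Xi_{R-b_i}(z_i).
\]
\end{proposition}

\begin{proof}
Let $\ms g_h(u)=\exp\sum_{j\ge1}\frac{(-1)^{j+1}B_{j+1}(h)}{j(j+1)}u^j$ be the series in Stirling's expansion of $\Gamma(1/u+h)$, and set
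\begin{equation}\label{eq:rho}
	\rho_b(u)=\frac{\ms g_{b/R}(u/\beta_0)\,\ms g_0(u/\beta_1)}{\ms g_{b/R}(u/\beta_2)},
	\qquad
	e^{-\sum_j\hat T_ju^j}=\frac{\ms g_{q/R}(u/\beta_0)\,\ms g_0(u/\beta_1)}{\ms g_{q/R+l}(u/\beta_2)} .
\end{equation}

\emph{The class.} Apply Chiodo's formula \cite{Chi} to $\mc L$, to $\mc L\otimes\omega_{\log}^l$ and to $\mc O$, and exponentiate as in \cite[Proposition~4]{JPPZ}. The result is a sum over stable graphs with a weighting $b(h)$ of the half-edges modulo $R$. The weights add up to $0$ on each edge and to $q(2g(v)-2+n(v))$ at each vertex. The signed degrees of the corresponding strata are computed in \cite[\S9.2]{GKL}, and they depend neither on the decorations nor on the odd number $q$. Weightings with an even value contribute zero, because the two gluings at such a node have opposite parity. An odd weighting acquires the factor $2^{g-1}(R/2)^{2g-1-h^1(\Gamma)}$. Thus, with $\iota_\Gamma$ the gluing map,
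\begin{equation}\label{eq:graph}
	\Omega(b)=\sum_{\Gamma,\;b(\cdot)\text{ odd}}\frac{2^{g-1}(R/2)^{2g-1-h^1(\Gamma)}}{|\Aut\Gamma|}\,
	\iota_{\Gamma*}\prod_ve^{\sum_j\hat T_j\kappa_j}\prod_i\rho_{b_i}(\psi_i)
	\prod_{(h,h')}\frac{1-\rho_{b(h)}(\psi_h)\rho_{b(h')}(\psi_{h'})}{\psi_h+\psi_{h'}} .
\end{equation}

\emph{The recursion.} The critical points are given by $a^R=1/\ms k$. Choose the $\zeta_a$ so that $d\log z/d\zeta_a$ has the same value $\ms d$ at all of them. Then
\[
	\ms d^2=\frac{\beta_1}{R^2\beta_0\beta_2},
	\qquad
	y_a=q\,\ms d\,a^q\Bigl(\frac{\beta_1}{\beta_2}\Bigr)^{l-1},
	\qquad
	\xi_a=\frac{2\ms d\,az}{a^2-z^2}=2\ms d\sum_ba^{-b}\,\Xi_b .
\]
For even $j$, the sum $\sum_{a\in\mc C}a^j$ is $\frac R2\ms k^{-j/R}$ if $R\mid j$, and zero otherwise. In particular \eqref{eq:02} equals $\sum_a\xi_a(z_1)\xi_a(z_2)$, so \eqref{eq:DOSS} applies.

In the variable $t=fz^R$ we have $\Xi_b\,dx=\beta_0z^b\,dt/(t(1-t))$. All Gaussian integrals are therefore saddle point expansions of Euler's integral $\int t^{\beta_0/u+h-1}(1-t)^{\beta_1/u+h'-1}dt$. Such an expansion is its leading term times $\ms g_h(u/\beta_0)\ms g_{h'}(u/\beta_1)/\ms g_{h+h'}(u/\beta_2)$. This holds for positive $\beta_i$ by Stirling's formula, and in general by rationality in the $\beta_i$. Since $\ms g_1=\ms g_0$, we get
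\[
	\hat T^a_j=\hat T_j,\qquad \ms R(u)_a^{a'}=\frac2R\sum_b(a'/a)^b\rho_b(u).
\]
The edge and leg factors in \eqref{eq:DOSS} become
\[
	\frac{2\ms k}R\sum_ba^b(a')^{R-b}\,\frac{1-\rho_b(\psi)\rho_{R-b}(\psi')}{\psi+\psi'},
	\qquad
	2\ms d\,\ms k\sum_b\frac{a^b\rho_b(\psi_i)}{1-\psi_i\partial_{x_i}}\,\Xi_{R-b}(z_i).
\]
Summing over the label of each vertex imposes the vertex condition on the weighting. We are left with the terms of \eqref{eq:graph}, with the numerator of the coefficient replaced by
\[
	\bigl(q\,\ms d\,(\beta_1/\beta_2)^{l-1}\bigr)^{-\chi}\,(2\ms d)^n\,\ms k^{\,n+\deg\mc L}\,(R/2)^{1-h^1(\Gamma)} .
\]
Dividing by $2^{g-1}(R/2)^{2g-1-h^1(\Gamma)}$ gives the stated constant.
\end{proof}

We need two cases of \eqref{eq:curve}. The \emph{rational curve} has $R=rq$, $\beta_0=1/R$, $\beta_1=1/f$ and $l=1$:
\begin{equation}\label{eq:rat}
	x=\log z+\tfrac1f\log(1-fz^R),\qquad y=z^q,\qquad \ms k=R+f,\qquad\Omega=\Omega^f .
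\end{equation}
The \emph{trigonometric curve} has $R=2$, $q=f=1$, $\beta_0=s_1$, $\beta_1=s_3$ and $l=0$:
\begin{equation}\label{eq:trig}
	x=2s_1\log\sinh y+2s_2\log\cosh y,\qquad z=\tanh y,\qquad w\coloneqq e^{-2y}=\frac{1-z}{1+z}.
\end{equation}

\section{Wave functions and Pfaffians}\label{sec:wave}

In this section the spectral curve is arbitrary. We study the series
\[
	E_N=\exp\Bigl(\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\sum_{i_1,\dots,i_n=1}^NF_{g,n}(z_{i_1},\dots,z_{i_n})\Bigr),
	\qquad
	K_N=E_N\prod_{i<j}\frac{z_i-z_j}{z_i+z_j},
\]
and we write $\phi_0=K_1$. Note that $\phi_0(0)=\phi_0(\infty)=1$.

\subsection{Admissible functions}

We think of a function $\phi(z)$ as standing for the wave function $e^{S/\hbar}\Delta^{-1/2}\phi$. The operator $\hbar\partial_x$ and the shift $x\mapsto x+u\hbar$ then act on $\phi$ by
\begin{equation}\label{eq:yhat}
	\hat y=y+\hbar D,
	\qquad
	e^{u\hat y}=\exp\Bigl(\sum_{k\ge0}\frac{u^{k+1}\hbar^k}{(k+1)!}\,\partial_x^ky\Bigr)e^{u\hbar D},
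	\qquad
	D=\Delta^{-1/2}z\partial_z\Delta^{-1/2}.
\end{equation}
The operator $D$ has rational coefficients and preserves regularity away from the critical points. At a pole of $dx$ it does not lower the order of vanishing.

\smallskip

At a critical point $a$, choose a coordinate $\zeta=\zeta_a$ (different from the one in Section~\ref{sec:TR}) such that $x$ and $S_+\coloneqq S-\zeta^3/3$ are even in $\zeta$. Put $\ms x=\zeta^2/2$. Let $\Upsilon$ be the formal solution of the Airy equation $\hbar^2\partial_{\ms x}^2\Upsilon=2\ms x\Upsilon$ with
\[
	(\hbar\partial_{\ms x})^i\,\Upsilon=\zeta^{-1/2}e^{\zeta^3/3\hbar}\,\ms a_i,
	\qquad
	\ms a_0=1+\frac{5\hbar}{24\zeta^3}+\cdots,
	\qquad
	\ms a_1=\zeta-\frac{7\hbar}{24\zeta^2}+\cdots .
\]
Let $\mc O=\C[[\zeta^2]]((\hbar))$.

\begin{definition}
A series $\phi\in\C(z)((\hbar))$ is \emph{admissible} if $(d\log z/d\zeta)^{1/2}\phi\in\mc O\ms a_0+\mc O\ms a_1$ at every critical point. Let $\mathfrak d$ be a divisor supported away from the critical points. We denote by $\mc W(\mathfrak d)$ the $\K$-vector space of admissible series whose coefficients are sections of $\mc O_{\P^1}(\mathfrak d)$ away from the critical points.
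\end{definition}

The pair $\ms a_0,\ms a_1$ is a basis of $\C((\zeta))((\hbar))$ over $\C((\zeta^2))((\hbar))$. So admissibility is a system of linear equations on Laurent coefficients. It is preserved by limits and linear operations performed coefficientwise, provided that pole orders stay bounded at each order in $\hbar$.

\begin{lemma}\label{lem:W}
We have $\dim_\K\mc W(\mathfrak d)\le\max(0,\deg\mathfrak d+1)$. The condition at a critical point $a$ is preserved by $\hat y$, by $e^{u\hat y}$, and by holomorphic functions of $x$.
\end{lemma}

\begin{proof}
The lowest non-zero coefficient of an admissible series is regular at the critical points, because $\ms a_0\equiv1$ and $\ms a_1\equiv\zeta$ modulo $\hbar$. Hence $\mc W(\mathfrak d)=0$ if $\deg\mathfrak d<0$. Adding a point to $\mathfrak d$ raises the dimension by at most one.

Since $dx/d\ms x$ is a unit in $\C[[\zeta^2]]$, the condition at $a$ says that the wave function lies in $e^{S_+/\hbar}(\mc O\Upsilon+\mc O\partial_{\ms x}\Upsilon)$. This space is stable under functions of $x$, and under $\partial_x$ by the Airy equation. Finally, $\sum_ju^j(\hat y-y(a))^j\phi/j!$ converges $\zeta$-adically at each order in $\hbar$.
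\end{proof}

\subsection{The Pfaffian formula}

\begin{proposition}\label{prop:Pf}
As a function of $z_1$, the series $K_N$ is admissible. In particular $\mc W(0)=\K\phi_0$. For even $N$ we have $K_N=\Pf\bigl(K_2(z_i,z_j)\bigr)$.
\end{proposition}

\begin{proof}
Consider the Airy curve $x=\zeta^2/2$, $y=\zeta$, $\omega_{0,2}=d_1d_2\log(\zeta_1-\zeta_2)$. In the sum of its stable terms $\hbar^{2g-2+n}F_{g,n}/n!$, replace each $\zeta_i^{-k}/k$ by $t_k$. The exponential of the result is the Kontsevich--Witten tau-function $\tau$. By \cite{Kon,KS}, the Taylor coefficients in the $t_k$ of
\[
	\ms B(\zeta)\tau\coloneqq e^{-\sum_kt_k\zeta^k}\,\tau\bigl(t_k+\zeta^{-k}/k\bigr)
\]
lie in $\mc O\ms a_0+\mc O\ms a_1$.

For $a,a'\in\mc C$, define $\xi_{a,k}$ and $g_{ak,a'j}$ by the expansions
\begin{align*}
	G(z,z')&=G(z,a)-\sum_{k\ge1}\xi_{a,k}(z)\,\zeta_a(z')^k,
	\\
	G(z,z')&=\delta_{a,a'}\log\bigl(\zeta_a(z)-\zeta_a(z')\bigr)+\sum_{k,j\ge0}g_{ak,a'j}\,\zeta_a(z)^k\zeta_{a'}(z')^j .
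\end{align*}
The recursion sees $x$ and $y$ only through the involution and the odd part of $S$, and in the coordinate $\zeta_a$ these are the data of the Airy curve. The graph expansion of \cite{Eyn} and \cite[\S3]{DOSS} therefore reads
\[
	E_N=c\,\Bigl(e^{\ms L}\prod_{a\in\mc C}\tau(t_a)\Bigr)\Big|_{t_{a,k}=\sum_i\xi_{a,k}(z_i)},
	\qquad
	\ms L=\frac12\sum_{a,a'}\sum_{k,j\ge1}g_{ak,a'j}\,\partial_{t_{a,k}}\partial_{t_{a',j}},
\]
with a constant $c\in1+\hbar\C[[\hbar]]$.

Let $z_1$ be near a critical point $a$, which we may assume to lie in $\mc C$, and put $\zeta=\zeta_a(z_1)$. Then $\xi_{a',j}(z_1)=\delta_{a,a'}\zeta^{-j}/j-\sum_{k\ge0}g_{ak,a'j}\zeta^k$. Set $t^\circ_{a',j}=-g_{a0,a'j}+\sum_{i\ge2}\xi_{a',j}(z_i)$, which does not depend on $z_1$. Let $\ms B_a$ act on the variables $t_a$. Commuting $e^{\ms L}$ past $e^{-\sum_kt_{a,k}\zeta^k}$ gives
\[
	c\,\Bigl(e^{\ms L}\,\ms B_a(\zeta)\prod_{a'}\tau(t_{a'})\Bigr)\Big|_{t=t^\circ}
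	=\exp\Bigl(-\sum_{k\ge1}t^\circ_{a,k}\zeta^k+\frac12\sum_{k,j\ge1}g_{ak,aj}\zeta^{k+j}\Bigr)E_N .
\]
The left-hand side arises from $\ms B(\zeta)\tau$ by a linear operation in $t$, so it lies in $\mc O\ms a_0+\mc O\ms a_1$. Since $\sum_{k,j\ge0}g_{ak,aj}\zeta^{k+j}=\log(\frac12\,d\log z_1/d\zeta)$, the exponential on the right is a constant multiple of $(d\log z_1/d\zeta)^{1/2}\prod_{i\ge2}\frac{z_1-z_i}{z_1+z_i}$. This proves admissibility.

Now let $N$ be even, and consider
\[
	K_N-\sum_{j=2}^N(-1)^jK_2(z_1,z_j)\,K_{N-2}(z_2,\dots,\widehat{z_j},\dots,z_N).
\]
A pair of variables $z,-z$ drops out of $E_N$, so the residues at $z_1=-z_j$ cancel. The expression thus lies in $\mc W(0)$, and is a multiple of $\phi_0(z_1)$. It takes opposite values at $z_1=0$ and $z_1=\infty$, while $\phi_0$ equals $1$ at both points. Hence it vanishes, which is the expansion of the Pfaffian along its first row.
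\end{proof}

\subsection{Expansions at the fixed points}\label{subsec:exp}

At $o=0$ and $o=\infty$ we choose odd local coordinates $X$ and $X'$ whose logarithmic differentials are constant multiples of $dx$. Let $S_o$ be the part of $S$ with positive powers of this coordinate. If the poles of $\phi$ at $o$ have bounded order, its \emph{dressed expansion} is the Laurent series
\[
	\dr\phi_o=e^{S_o/\hbar}\bigl(\Delta/\Delta(o)\bigr)^{-1/2}\phi
\]
over $\K$. It has the same order at $o$ as $\phi$. For a function of several variables, $\dr\cdot$ means that we dress each of them.

Define $\log Z(p,p')$ from $\sum_{g,n}\hbar^{2g-2+n}F_{g,n}/n!$ as follows. In each variable, add the expansions at $0$ and $\infty$, keep the positive powers, and replace $X^k$ by $p_k$ and $(X')^k$ by $p'_k$. Here $F_{0,1}=S$ and $F_{0,2}=G$, from which we subtract $G(X_1,X_2)$ or $G(X'_2,X'_1)$ if both variables are near the same point $o$. On the diagonal this difference is $-\log(\Delta/\Delta(o))$. So for $z_i$ near $0$ and $z'_j$ near $\infty$,
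\begin{equation}\label{eq:KZ}
	\bigl\langle K_{n+m}(z'_m,\dots,z'_1,z_1,\dots,z_n)\bigr\rangle=\Pi(X)\,\Pi(X')\,Z\Bigl(p_k=\sum_iX_i^k,\ p'_k=\sum_j(X'_j)^k\Bigr).
\end{equation}
The coefficient of $P_\lambda(p)P_{\lambda'}(p')$ in $Z$ is thus the coefficient of $X^\lambda(X')^{\lambda'}$ in \eqref{eq:KZ}. We make $n+m$ even by appending a zero to $\lambda$ when necessary.

Write $\dr{\phi_0}_0=\sum_{n\geq0}\Psi_nX^n$. Since $Z$ involves only odd power sums, $Z(p_k=X_1^k+X_2^k,\,p'=0)-1$ is divisible by $X_1+X_2$. Therefore, near $z_1=z_2=0$,
\begin{equation}\label{eq:K2}
	\dr{K_2}=1+2\sum_{n\ge1}\Bigl(-\frac{X_2}{X_1}\Bigr)^n+\sum_{m,n\ge0}k_{mn}X_1^mX_2^n,
	\qquad
	k_{mn}=-k_{nm},\quad k_{n0}=\Psi_n\ \ (n\geq1).
\end{equation}
Let $\phi_n(z_1)$ be the coefficient of $X_2^n$ when $K_2$ is dressed in $z_2$ only. For $n=0$ this is the earlier $\phi_0$. By Proposition~\ref{prop:Pf}, $\phi_n\in\mc W(n[0])$.

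\section{The spin Mari\~no--Vafa formula}\label{sec:MV}

On the rational curve \eqref{eq:rat} we use the coordinates
\[
	X=z(1-fz^R)^{1/f},\qquad X'=-z^{-1}\bigl(1-f^{-1}z^{-R}\bigr)^{-1/(R+f)},
\]
for which $\partial_x=X\partial_X=-\gamma X'\partial_{X'}$.

\begin{lemma}\label{lem:Z}
The coefficient of $\hbar^{2g-2+n+m}p_\mu p'_\nu/(n!\,m!)$ in $\log Z$ is $2^{g-1+n+m}\dr{\mu\,|\,\nu}_g$.
\end{lemma}

\begin{proof}
We have $\Xi_{R-b}\,dx=z^{R-b-1}dz/(1-fz^R)$. By the binomial theorem,
\[
	[X^k]\,\Xi_{R-b}=\Res_{z=0}X^{-k}\,\Xi_{R-b}\,dx=A_k,
	\qquad
	[(X')^k]\,\Xi_{R-b}=-\gamma\Res_{z=\infty}(X')^{-k}\,\Xi_{R-b}\,dx=A'_k
\]
for $k\equiv-b$ and $k\equiv b$ modulo $R$ respectively, and the other coefficients vanish. The stable cases now follow from Proposition~\ref{prop:class}. The unstable ones follow from \eqref{eq:02} and from $(\partial_x-q\gamma)\partial_xS=q(1-\gamma)\Xi_q$. The coefficients of $Z$ are regular for $f\neq0,-R$, so any other poles of the unstable brackets are removable.
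\end{proof}

Both sides of Theorems~\ref{thm:MV} and~\ref{thm:two} have coefficients that are rational in $f$. We may therefore assume that $\alpha=1/f$ is a positive integer. Then $X$ is a polynomial in $z$.

\subsection{The quantum curve}

Consider the differential operator
\[
	\mc A=X^{-1}\prod_{i=1}^\alpha\Bigl(1-f\bigl(\hat y-(i-\tfrac12)f\hbar\bigr)^r\Bigr),
\]
which equals $z^{-1}$ modulo $\hbar$.

\begin{lemma}\label{lem:QC}
The operator $\mc A$ maps $\mc W(i[0]+j[\infty])$ to $\mc W((i+1)[0]+(j-1)[\infty])$, and $\mc A^q\hat y\,\phi_0=\phi_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:W}, $\mc A$ preserves admissibility. At $0$ it lowers the order by at most one. Let $z_0$ be a zero of $1-fz^R$, put $y_0=z_0^q$, and choose a local coordinate $\zeta$ with $X=\zeta^\alpha$. Here $\partial_x=f\zeta\partial_\zeta$ and $\Delta$ has a simple pole. Hence $\hat y-y_0=f(\zeta\nabla+\hbar/2)$, where $\nabla$ is $\hbar\partial_\zeta$ plus a regular function. It follows that
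\[
	\prod_{i=1}^\alpha\bigl(\hat y-y_0-(i-\tfrac12)f\hbar\bigr)=f^\alpha\prod_{i=0}^{\alpha-1}(\zeta\nabla-i\hbar)=f^\alpha X\,\nabla^\alpha .
\]
This polynomial in $\hat y$ divides $X\mc A$, so $\mc A$ preserves regularity at $z_0$.

At $\infty$, the operator $\hat y-z^q$ does not lower the order. Hence $\mc A-z^{-1}$ raises it by at least $q+1$, which completes the first claim. It also shows that $\mc A^q\hat y-1$ raises the order at $\infty$ by at least $q$. As $\hat y\phi_0$ vanishes at $0$, the series $(\mc A^q\hat y-1)\phi_0$ lies in $\mc W((q-1)[0]-q[\infty])=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MV}]
Let $\mc D$ be the operator $X^n\mapsto e^{T(n)}X^n$, where $T$ is taken for $U_f$. Since $\alpha\,\mc S(u)/\mc S(fu)=\sum_{i=1}^\alpha e^{u/2-(i-1/2)fu}$, we have
\[
	e^{T(n-1)-T(n)}=\prod_{i=1}^\alpha\Bigl(1-f\bigl(n\hbar-(i-\tfrac12)f\hbar\bigr)^r\Bigr).
\]
On dressed expansions at $0$, $\hat y$ acts as $\hbar X\partial_X$, and so $\mc A$ acts as $\mc DX^{-1}\mc D^{-1}$. Lemma~\ref{lem:QC} says that $\mc D^{-1}\dr{\phi_0}_0$ is annihilated by $\hbar X\partial_X-X^q$. Thus $\dr{\phi_0}_0=\mc De^{X^q/q\hbar}$. By Lemma~\ref{lem:W}, the series
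\[
	\dr{\mc A^j\phi_0}_0=\mc D\bigl(X^{-j}e^{X^q/q\hbar}\bigr),\qquad0\le j\le n,
\]
form a basis of $\dr{\mc W(n[0])}_0$.

Put $H_N=\mc D_1\cdots\mc D_N\bigl(\Pi(X)\prod_ie^{X_i^q/q\hbar}\bigr)$. The coefficient of $X_2^n$ in $H_2$ lies in $\dr{\mc W(n[0])}_0$. Since $q$ is odd and $T$ is an odd function, $H_2-\Pi(X_1,X_2)$ is an antisymmetric power series. By \eqref{eq:K2}, $\dr{K_2}$ has the same two properties. Their difference is then an antisymmetric power series whose coefficients in $X_2$ lie in $\dr{\mc W(0)}_0$. So it is the product of $\dr{\phi_0}_0(X_1)$ and a series in $X_2$, and by antisymmetry it is zero.

Proposition~\ref{prop:Pf} and Schur's identity now give $\dr{K_N}=H_N$ for even $N$. By \eqref{eq:Q}, $[X^\lambda]H_N=V_\lambda$. Hence $Z(p,0)=\sum_\lambda V_\lambda P_\lambda(p)$, and Lemma~\ref{lem:Z} concludes the proof.
\end{proof}

\subsection{Maximality}

For $(g,n)=(0,2)$, a formula of the shape \eqref{eq:bracket} does not depend on the class. It only says that the Hurwitz numbers factorise as follows.

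\begin{proposition}\label{prop:maximal}
Let $U$ be a weight such that $\bar U=U|_{\hbar=0}$ is non-zero and $\bar U(0)=0$. Suppose that there are an even $R$ and numbers $c_k$ such that $(\mu_1+\mu_2)h^U_{0;\mu_1,\mu_2}$ equals $c_{\mu_1}c_{\mu_2}$ if $R\mid\mu_1+\mu_2$, and is zero otherwise. Then $R=rq$ with $r$ even, and $\bar U(y)=U_f(cy)|_{\hbar=0}$ for some $f$ and some $c\ne0$.
\end{proposition}

\begin{proof}
Let $X=e^x=ze^{-\bar U(z^q)}$. By \cite{AS}, $2\sum h^U_{0;\mu_1,\mu_2}X_1^{\mu_1}X_2^{\mu_2}=G(z_1,z_2)-G(X_1,X_2)$. The coefficient of $X_2$ is $2/X_1-2/z_1$, so by hypothesis $z/X$ is a series in $X^R$. Hence $1/\Delta=1+B(t)$, where $t=z^R$, $B(0)=0$ and $B\neq0$. By \eqref{eq:DG},
\[
	\sum_{R\mid\mu_1+\mu_2}c_{\mu_1}c_{\mu_2}X_1^{\mu_1}X_2^{\mu_2}=\frac{B(t_1)-B(t_2)}{t_1-t_2}\sum_bz_1^bz_2^{R-b}.
\]
The terms with $\mu_1\equiv1$ modulo $R$ show that the divided difference is the product of a series in $t_1$ and a series in $t_2$. Its lowest homogeneous part must be a monomial, so $v=B'(0)\ne0$. The factorisation now reads
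\[
	v\,\frac{B(t_1)-B(t_2)}{t_1-t_2}=\frac{B(t_1)B(t_2)}{t_1t_2},
\]
which says that $v/B(t)-1/t$ is constant. Rescale $z$ so that $v=R$, and call the constant $-R-f$. Then $\Delta=1-Rt/(1-ft)$, that is, $\bar U(z^q)=-\frac1f\log(1-fz^R)$. This is a series in $z^{2q}$, so $2q\mid R$.
\end{proof}

\section{The two-partition formula}\label{sec:two}

To pass from one puncture to another, we need an equation for $K_2$ that holds on the whole curve. We prove it for the trigonometric curve at the same time, where we write $\hat w=e^{-2\hat y}$ and $X=e^{x/2s_1}$.

\subsection{An equation for the kernel}

\begin{proposition}\label{prop:kernel}
On the rational curve with $q=1$, and on the trigonometric curve, we have respectively
\[
	(\hat y_1+\hat y_2)K_2=(\hat y_1-\hat y_2)\,\phi_0(z_1)\phi_0(z_2),
	\qquad
	(1-\hat w_1\hat w_2)K_2=(\hat w_2-\hat w_1)\,\phi_0(z_1)\phi_0(z_2).
\]
\end{proposition}

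\begin{proof}
In the first case put $\hat u=\hat y$, $o=\infty$ and $u_n=n\hbar$. In the second put $\hat u=\hat w$, $o=-1$ and $u_n=e^{-2n\eps_1}$. By \eqref{eq:yhat} and Lemma~\ref{lem:W}, $\hat u$ maps $\mc W(n[0])$ to $\mc W(n[0]+[o])$. For $\hat w$ this uses that $\partial_xy=z/(2s_1+2s_2z^2)$ is regular away from the critical points. On dressed expansions at $0$, $\hat u$ multiplies $X^n$ by $u_n$.

Let $n\ge1$. By \eqref{eq:K2}, the only negative power in $\dr{\phi_n}_0$ is $X^{-n}$. So $(\hat u-u_{-n})\phi_n$ lies in $\mc W([o])$, which has basis $\phi_0,\hat u\phi_0$. Its dressed expansion has no $X^n$ term, because $k_{nn}=0$. Moreover $\Psi_n\ne0$, as one sees from its coefficient of $\hbar^{-n}$. Hence
\[
	(\hat u-u_{-n})\phi_n=c_n(\hat u-u_n)\phi_0
\]
for some $c_n\in\K$. The constant terms give $-(u_0-u_{-n})\Psi_n=c_n(u_0-u_n)$. Thus $c_n=\Psi_n$ in the first case, and $c_n=\Psi_n/u_n$ in the second. This is the coefficient of $X_2^n$ in the claimed identity, dressed in $z_2$. The coefficient of $X_2^0$ is trivial. Both sides are rational at each order in $\hbar$, so the identity holds globally.
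\end{proof}

\subsection{The expansion at infinity}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Near $\infty$ we have $S=-1/(\gamma X')+S_\infty$. Hence $-\hat y$ acts on dressed expansions as $(X')^{-1}+\gamma\hbar X'\partial_{X'}$. Define a triangular isomorphism $\mc E\colon\K((X'))\to\K((v^{-1}))$ by $\mc E(X')^n=e_n$, where $e_0=1$ and $e_{n-1}=(v-n\gamma\hbar)e_n$ for $n\in\Z$. It has three properties, each checked on the $e_n$.
\begin{enumerate}
	\item It turns $\hat y$ into multiplication by $-v$.
	\item It turns multiplication by $(X')^{-1}$ into the operator $H(v)\mapsto vH(v+\gamma\hbar)$.
	\item For $n\ge1$, the coefficient of $(X')^n$ in $\mc E^{-1}H$ is $[v^0]\,H(v)\,v(v-\gamma\hbar)\cdots(v-(n-1)\gamma\hbar)$.
\end{enumerate}

We first show that $H=\mc E\dr{\phi_0}_\infty$ equals $\Phi$. The number $L=1/\gamma=1+r\alpha$ is an odd integer, and $X=-(-f)^\alpha(X')^{-L}$. By (1) and (2), the equation $X\phi_0=X\mc A\hat y\phi_0$ of Lemma~\ref{lem:QC} becomes
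\[
	H(v+\hbar)\prod_{j=0}^{L-1}(v+j\gamma\hbar)=H(v)\,v\prod_{i=1}^\alpha\Bigl(\bigl(v+(i-\tfrac12)f\hbar\bigr)^r-\frac1f\Bigr).
\]
Taking logarithms, we get
\[
	(e^\partial-1)\log H=\Bigl(1-\frac{e^\partial-1}{e^{\gamma\partial}-1}\Bigr)\log v+\frac{e^\partial-1}{2\sinh(f\partial/2)}\log\Bigl(v^r-\frac1f\Bigr).
\]
The only solution with $H=1+O(v^{-1})$ is \eqref{eq:Phi}.

Now apply $\mc E$ to each variable $X'_j$ in \eqref{eq:KZ}, and take the coefficient of $X^\lambda$. By Proposition~\ref{prop:Pf} we can do this in each entry of the Pfaffian. Attach to the variable $z'_j$ the pair $(\ms y,\ms h)=(-v_j,\Phi(v_j))$, and to the variable $z_i$ the pair $(\hbar\lambda_i,\Psi_{\lambda_i})$. No sum of two of the $\ms y$ is zero. By Proposition~\ref{prop:kernel}, the entry for two variables with pairs $(\ms y,\ms h)$ and $(\ms y',\ms h')$ is therefore $\ms h\ms h'(\ms y-\ms y')/(\ms y+\ms y')$. By Schur's identity the Pfaffian equals
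\[
	\Bigl(\prod_i\Psi_{\lambda_i}\prod_{i<k}\frac{\lambda_i-\lambda_k}{\lambda_i+\lambda_k}\Bigr)
	\prod_{j<k}\frac{1-v_j/v_k}{1+v_j/v_k}\ \prod_j\Bigl(\Phi(v_j)\prod_i\frac{v_j+\hbar\lambda_i}{v_j-\hbar\lambda_i}\Bigr).
\]
The first factor is the value when there are no variables $z'_j$, so it is $V_\lambda$ by Theorem~\ref{thm:MV}. Extracting the coefficient of $(X')^{\lambda'}$ with (3) produces \eqref{eq:factorial}. Lemma~\ref{lem:Z} identifies $Z$ with the left-hand side of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Take $r=R$, and work modulo terms of degree greater than $|\nu|$ in $p'$, where $\deg p'_k=k$. Then \eqref{eq:factorial} involves the coefficients of $v^{-k}$ in $\Phi$ only for $k\le|\nu|<r-1$. These come from the first term of \eqref{eq:Phi}, and are regular at $f=0$. So we can set $f=\gamma=0$. By \eqref{eq:Q}, the right-hand side of Theorem~\ref{thm:two} becomes a factor independent of $p$ times the series \eqref{eq:Hurwitz} for $U=y^r+2\hbar\sum_kp'_ky^{k-1}$. The condition on $\sum_j(\nu_j-1)$ leaves no room for a cycle $\bar c_{r+1}$. Hence $h_{g;\mu}(\bar c_{\nu_1},\dots,\bar c_{\nu_m})=\dr{\mu\,|\,\nu}_g|_{f=0}$.

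Since $|\mu|\le|\nu|<R$, we have $A_{\mu_i}=1$, $A'_{\nu_j}=1/R$ and $\deg\mc L=-n$. The prefactor in \eqref{eq:bracket} is thus $R^{1-g}$. Dividing each class of degree $j$ by $R^j$ contributes a further $R^{3g-3+n+m}$.
\end{proof}

\section{The spin topological vertex}\label{sec:vertex}

We now work on the trigonometric curve \eqref{eq:trig}. The three partitions live at $z=0$, at $z=\infty$, and at the pair $z=\pm1$.

\subsection{The three expansions}

The identity $B_{j+1}(\frac12)=(2^{-j}-1)B_{j+1}$ gives $\ms g_{1/2}(u)=\ms g_0(u/2)\ms g_0(-u)=1/\ms g_{1/2}(-u)$. By Mumford's formula, a factor $\ms g_0(u/s)$ in both series of \eqref{eq:rho} contributes $\Lambda(-1/s)$ to \eqref{eq:graph}. Hence $\Omega=2^{g-1}\boldsymbol\Lambda$, and Proposition~\ref{prop:class} reads
\begin{equation}\label{eq:Ftrig}
	F_{g,n}=(4s_3)^{g-1}\int_{\M_{g,n}}\boldsymbol\Lambda\prod_i\frac1{1-\psi_i\partial_{x_i}}\,\Theta(z_i),
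	\qquad
	\Theta=\frac{2s_3z}{s_1+s_2z^2}=4s_3\frac{dy}{dx}.
\end{equation}
The unstable cases fit this formula, because $4s_3\,\partial_x^2S=\Theta$ and $4s_3(\partial_{x_1}+\partial_{x_2})G=\Theta(z_1)\Theta(z_2)$.

At $0$ we use $X=z(1-z^2)^{s_3/2s_1}$. The substitution $z\mapsto1/z$, $s_1\leftrightarrow s_2$ preserves $dx$, $dy$ and $\Theta$, and it turns $X$ into our coordinate $X'$ at $\infty$. At $z=1$ we use
\[
	Y=\tfrac14(1-z^2)z^{2s_1/s_3}=w(1-w)^{2s_1/s_3}(1+w)^{2s_2/s_3},
\]
and at $z=-1$ we use $\tilde Y(z)=Y(-z)$. The operator $\partial_x$ multiplies $X^k$, $(X')^k$ and $Y^k$ by $k/2s_1$, $k/2s_2$ and $k/s_3$. The coefficients
\[
	[X^k]\,\Theta=\frac{2s_3}{s_1}\Res_{z=0}\frac{X^{-k}dz}{1-z^2},
	\qquad
	[Y^k]\,\Theta=4\Res_{z=1}\frac{Y^{-k}dz}{1-z^2}
\]
are those in \eqref{eq:t}, by the binomial theorem in $z^2$ and in $1-z^2$. Thus $\mc V$ is the series $Z$ of Section~\ref{subsec:exp}, with a third expansion at $z=1$ in which $Y^k$ is replaced by $p^{(3)}_k$. In particular its coefficients are rational in $s_1,s_2$, and regular where $s_1s_2s_3\ne0$.

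\smallskip

We have $\frac{z_1-z_2}{z_1+z_2}=\frac{w_2-w_1}{1-w_1w_2}$. So $G-\log(Y_2-Y_1)$ is regular at $z_1=z_2=1$, and on the diagonal it equals $2\log J$, where $J^2=(1-w^2)^{-1}dw/dY$. Let $S_1(Y)$ be the part of $S$ with positive powers of $Y$, and define
\[
	\dr\phi_1=e^{S_1(Y)/\hbar}J(Y)\,\phi,\qquad\dr\phi_{-1}=e^{-S_1(\tilde Y)/\hbar}J(\tilde Y)\,\phi .
\]
After the variables in \eqref{eq:KZ}, insert $L$ variables near $1$ and then $L$ variables near $-1$. By oddness the two groups contribute with opposite signs, and the terms of degree zero in $Y$ and $\tilde Y$ cancel. We obtain
\begin{equation}\label{eq:KV}
\begin{gathered}
	\dr{K_N}=\Pi(X)\,\Pi(X')\,C(Y,\tilde Y)\,\mc V,
	\\
	C(Y,\tilde Y)=\frac{\prod_{i<j}(Y_j-Y_i)(\tilde Y_j-\tilde Y_i)}{\prod_{i,j}(\tilde Y_j-Y_i)},
	\qquad
	p^{(3)}_k=\sum_i\bigl(Y_i^k-\tilde Y_i^k\bigr),
\end{gathered}
\end{equation}
where $C$ is expanded in $Y_i/\tilde Y_j$, and $p^{(1)},p^{(2)}$ are the power sums of $X,X'$.

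\begin{lemma}\label{lem:w}
On dressed expansions, $\hat w$ multiplies $X^n$ by $e^{-2n\eps_1}$ and $(X')^n$ by $-e^{-2n\eps_2}$. Let $\mc G$ multiply the $n$-th power of a variable by $e^{-\eta n(n+1)}$. Then $\hat w=\mc GY\mc G^{-1}$ at $z=1$, and $\hat w^{-1}=\mc G^{-1}\tilde Y\mc G$ at $z=-1$.
\end{lemma}

\begin{proof}
On wave functions, $\hat w$ is the shift $x\mapsto x-2\hbar$. This gives the first claim, since $S=\frac{\pi\mathrm i}2x+S_\infty$ near $\infty$. Near $z=1$ the wave function is a constant multiple of $Y^{1/2}e^{-(\log Y)^2/4\eta}\dr\phi_1$, and the shift is $\log Y\mapsto\log Y-2\eta$. So $\hat wY^n=e^{-2\eta(n+1)}Y^{n+1}$. For $z=-1$, use the substitution $(z,\hbar)\mapsto(-z,-\hbar)$, which inverts $\hat w$.
\end{proof}

\subsection{The quantum curve}

\begin{lemma}\label{lem:QCtrig}
We have $\dr{\phi_0}_0=\sum_nW_{(n)}(\eps_1,\eps_2)X^n$ and $\dr{\phi_0}_\infty=\sum_nW_{(n)}(\eps_2,\eps_1)(X')^n$. Moreover, $\Phi_\pm=\mc G^{\mp1}\dr{\phi_0}_{\pm1}$ is given by
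\[
	\Phi_\pm(Y)=\frac{\phi_0(\pm1)}{\sqrt{1-Y^2}}\exp\Bigl(\mp\sum_{k\ge1}\frac{Y^k}{2k}\bigl(\coth k\eps_1+(-1)^k\coth k\eps_2\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
The formula at $\infty$ follows from the one at $0$ by symmetry. The formula at $-1$ follows from the one at $1$, since $\phi_0$ is invariant under $(z,\hbar)\mapsto(-z,-\hbar)$. By rationality, it suffices to prove the remaining two when $s_2/s_1=2M-1$ for a positive integer $M$. Then $\eps_1=(2M-1)\eps_2=-M\eta$, and
\[
	4^{-M}X^{-1}=Y^M=w^M(1-w)^{-1}(1+w)^{1-2M}
\]
is a rational function. Consider the operator
\[
	\mc B=X^{-1}\sinh\hat y\prod_{j=0}^{2M-2}\cosh(\hat y-j\eps_2)
	=e^{(1-M)\eps_1}\,Y^M\hat w^{-M}(1-\hat w)\prod_{j=0}^{2M-2}\bigl(1+e^{2j\eps_2}\hat w\bigr).
\]
It preserves admissibility by Lemma~\ref{lem:W}. We check that it preserves regularity at the four poles of $dx$.
\begin{itemize}
	\item At $0$, $Y^M$ has a simple pole, and $1-\hat w$ kills the constant term.
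	\item At $\infty$, $Y^M$ has a pole of order $2M-1$, and the product over $j$ kills $(X')^j$ for $j\le2M-2$.
	\item At $z=\pm1$, $Y^M$ has a zero of order $M$. The rest is a combination of the $\hat w^j$ with $|j|\le M$, each of which lowers the order by at most $M$.
\end{itemize}
Hence $\mc B\phi_0\in\mc W(0)$, that is, $\mc B\phi_0=c\,\phi_0$ with $c\in\K$.

By Lemma~\ref{lem:w}, $e^{(1-M)\eps_1}Y^M\hat w^{-M}$ multiplies $Y^n$ by $e^{-2n\eps_1}$. The equation at $z=1$ is therefore
\[
	c\,\Phi_+(e^{2\eps_1}Y)=\Phi_+(Y)\,(1-Y)\prod_{j=0}^{2M-2}\bigl(1+e^{2j\eps_2}Y\bigr).
\]
The constant terms give $c=1$. Taking logarithms, we find
\[
	\log\frac{\Phi_+(Y)}{\Phi_+(0)}=\sum_{k\ge1}\frac{Y^k}k\Bigl(\frac1{1-e^{2k\eps_1}}+\frac{(-1)^k}{1-e^{2k\eps_2}}\Bigr),
\]
which is the stated formula. At $z=0$, the equation $\mc B\phi_0=\phi_0$ reads
\[
	\Psi_{n-1}=\Psi_n\sinh(n\eps_1)\prod_{j=0}^{2M-2}\cosh\bigl((n(2M-1)-j)\eps_2\bigr).
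\]
With $\Psi_0=1$, this gives $\Psi_n=W_{(n)}(\eps_1,\eps_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
In \eqref{eq:KV}, apply $\mc G^{-1}$ to each $Y_i$ and $\mc G$ to each $\tilde Y_i$, and take the coefficient of $X^\lambda(X')^{\lambda'}$.

We start with the right-hand side. Let $s_\nu$ be a Schur function. By the boson--fermion correspondence \cite{MJD}, $C(Y,\tilde Y)s_\nu(p^{(3)})$ is a matrix element of $L$ fermions and $L$ dual fermions between the vacuum and the state $\nu$. So each of its monomials $\prod_iY_i^{m_i}\tilde Y_i^{n_i}$ has $\frac12\sum_i(m_i(m_i+1)-n_i(n_i+1))$ equal to the sum of the contents of $\nu$. The right-hand side thus becomes
\begin{equation}\label{eq:RHS}
	C(Y,\tilde Y)\;e^{2\eta\mc F_2}\,\bigl[P_\lambda(p^{(1)})P_{\lambda'}(p^{(2)})\bigr]\mc V .
\end{equation}

On the left-hand side, by Lemma~\ref{lem:w}, the operator $\hat w$ has become multiplication by one of the quantities
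\[
	\ms w=-e^{-2\lambda'_j\eps_2},\quad e^{-2\lambda_j\eps_1},\quad Y_i,\quad\tilde Y_i^{-1}.
\]
No product of two of them is $1$. By Proposition~\ref{prop:kernel}, each entry of the Pfaffian is $(\ms w'-\ms w)/(1-\ms w\ms w')$ times two of the one-point factors of Lemma~\ref{lem:QCtrig}. Schur's identity, in the variables $(1-\ms w)/(1+\ms w)$, turns the Pfaffian into a product. The factors that involve only the points near $0$ and $\infty$ give
\[
	W_\lambda(\eps_1,\eps_2)\,W_{\lambda'}(\eps_2,\eps_1)\prod_{i,j}\frac{\cosh(\lambda_i\eps_1-\lambda'_j\eps_2)}{\cosh(\lambda_i\eps_1+\lambda'_j\eps_2)} .
\]
With $\ms w$ running over the quantities of the first two kinds, the other factors give
\[
	C(Y,\tilde Y)\,\frac{\prod_{i,j}(1-Y_i\tilde Y_j)}{\prod_{i<j}(1-Y_iY_j)(1-\tilde Y_i\tilde Y_j)}
	\prod_i\Bigl(\Phi_+(Y_i)\,\Phi_-(\tilde Y_i)\prod_{\ms w}\frac{(1-Y_i/\ms w)(1-\tilde Y_i\ms w)}{(1-Y_i\ms w)(1-\tilde Y_i/\ms w)}\Bigr).
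\]
The first fraction, together with the square roots in $\Phi_\pm$, equals $\exp\sum_k(p_k^{(3)})^2/2k$. Each $\ms w$ contributes $\exp\sum_kp^{(3)}_k(\ms w^k-\ms w^{-k})/k$. Together with the exponentials in $\Phi_\pm$, these give
\[
	\exp\Bigl(-\sum_{k\geq1}\frac{p_k^{(3)}}k\bigl(\ms e_\lambda(k\eps_1)+(-1)^k\ms e_{\lambda'}(k\eps_2)\bigr)\Bigr).
\]
There remains the constant $(\phi_0(1)\phi_0(-1))^L$. It equals $1$, as we see by comparing with \eqref{eq:RHS} for $\lambda=\lambda'=\emptyset$, since $\mc V$ has constant term $1$. Any finite set of the $p^{(3)}_k$ is algebraically independent for large $L$, so the comparison with \eqref{eq:RHS} proves the theorem.
\end{proof}

\appendix
\section{Checks in low genus}

The following values can be computed from either side of the theorems. On the geometric side one needs only the part of \eqref{eq:graph} of degree at most one, and the integrals of $\psi$-classes and $\lambda_1$ on $\M_{1,1}$ and $\M_{1,2}$.
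\begin{enumerate}
	\item In Theorem~\ref{thm:MV} with $r=2$ and $g=1$, both sides equal $\frac16-\frac{f^2}{24}$ for $q=1$, $\mu=(1)$. They equal $\frac56-\frac{f^2}{24}$ for $q=3$, $\mu=(3)$.
	\item In Theorem~\ref{thm:two} with $r=2$, the terms of genus $0$ and $1$ in the coefficient of $p'_1$ are $\frac1{f^2\hbar}+\frac\hbar{12}(1-f-\gamma)$.
	\item In Theorem~\ref{thm:vertex}, the coefficients of $p^{(1)}_1p^{(2)}_1$ and of $p^{(1)}_1p^{(2)}_1p^{(3)}_1$ in $\log\mc V$ are
	\[
		-2+\frac{(\eps_1+\eps_2)^2(2\eps_1+\eps_2)(\eps_1+2\eps_2)}{6\eps_1\eps_2}+O(\hbar^4)
		\qquad\text{and}\qquad
		8(\eps_1-\eps_2)+O(\hbar^3).
	\]
\end{enumerate}

\end{document}
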